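\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Extremal Spectra of Overlapping Wishart Matrices and Mean Field Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $L\times L$ array of i.i.d.\ variables has about $4^L$ submatrices, each of which defines a Wishart matrix. Linear eigenstatistics of finitely many of them are known to be jointly Gaussian in the limit, with a covariance given by the Gaussian free field. We treat all of them at once. Assuming only a finite fourth moment, we show that the maximum of a smooth linear statistic over any family of submatrices agrees, up to $o(\sqrt L)$, with the maximum of a Gaussian mixed $p$-spin model whose interactions are the Fourier modes of the free field. This yields a Parisi formula for the best choice of columns, and in particular for optimal design and antenna selection. For Gaussian entries we also find the largest value of the height function and the largest subdeterminant. Here the scale is $\sqrt{L\log L}$ and the constants are explicit.
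\end{abstract}

\maketitle

\section{Introduction}

Wishart matrices were introduced in \cite{Wishart} as a model for sample covariances. In the null case they have the form $W=BB^T/L$, where $B$ is a rectangular array of i.i.d.\ centered variables with both sides of order $L$. Their empirical spectral distribution converges to the Mar\v{c}enko--Pastur law. For smooth $f$, the linear statistic $\tr f(W)$ has Gaussian fluctuations of order one (\cite{BS}, \cite{Shcherbina}).

More structure appears when several matrices are cut from the same array. Borodin \cite{Borodin}, for Wigner matrices, and Dumitriu and Paquette \cite{DP}, for Wishart matrices, showed that the linear statistics of overlapping submatrices are asymptotically jointly Gaussian. Along a nested family, the eigenvalue counting function converges to the Gaussian free field. Related results appear in \cite{BG}, \cite{JP} and \cite{LRS}. For a single matrix, the maximum of the counting function has since been found to leading order (\cite{CFLW}, \cite{BLZ}).

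These theorems concern finitely many submatrices, or a nested chain, fixed before the data are seen. In many problems involving overlapping submatrices, the relevant one is selected \emph{afterwards}, from exponentially many. Examples are optimal experimental design, antenna selection \cite{MW}, and the search for a submatrix of maximal volume \cite{Nikolov}. The outcome is then decided by events of probability $e^{-cL}$, about which a central limit theorem says nothing. We show that the free field covariance still determines the answer, and that the resulting random landscape is a mean field spin glass.

Earlier results in this direction are of three kinds. Chatterjee and Ledoux \cite{CL} showed that \emph{most} large principal submatrices of a given matrix have nearly the same spectral distribution. For Gaussian entries, concentration \cite{GZ} and a union bound show that smooth centered statistics are $O(\sqrt L)$ simultaneously for all submatrices, but do not give the constant. Finally, sharp results exist for the extreme eigenvalues of small minors \cite{CJL}, and for the sum of the entries of a submatrix of a Gaussian array (\cite{BDN}, \cite{GJS}). The latter statistic is Gaussian from the outset, and \cite{GJS} uses a Parisi formula for it. To our knowledge, the maximum of a general linear eigenstatistic over submatrices of proportional size has not been determined before.

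\begin{assumption}\label{a:4}
The real variables $Z_{ij}$, $i,j\ge1$, are i.i.d., with
\[
\E Z_{11}=0,\qquad \E Z_{11}^2=1,\qquad \E Z_{11}^4=3+\kappa<\infty .
\]
\end{assumption}

A \emph{submatrix} is a pair $\sigma=(R,S)$ of nonempty subsets of $[L]$. Put $B_\sigma=(Z_{ij})_{i\in R,j\in S}$ and
\[
W_\sigma=B_\sigma B_\sigma^T/L,\qquad X_\sigma=\tr f(W_\sigma)-\E\tr f(W_\sigma).
\]
With $\mu=|R|/L$ and $\nu=|S|/L$, define
\begin{equation}\label{eq:ap}
a_p(\sigma)=\frac1\pi\int_0^\pi f\big(\mu+\nu+2\sqrt{\mu\nu}\cos\phi\big)\cos(p\phi)\,d\phi .
\end{equation}
Let $(Y_\sigma)$ be the centered Gaussian field with covariance
\begin{equation}\label{eq:Xi}
\Xi(\sigma,\sigma')=2\sum_{p\ge1}p\,a_p(\sigma)a_p(\sigma')\,\theta^p+\kappa\, a_1(\sigma)a_1(\sigma')\,\theta,
\qquad
\theta=\frac{|R\cap R'|\,|S\cap S'|}{\sqrt{|R||S||R'||S'|}} .
\end{equation}
Here $\theta$ is the inner product of the normalized indicators of $R\times S$ and $R'\times S'$, and $\kappa\ge-2$. So $Y$ exists, and it is a mixed $p$-spin Hamiltonian in these indicators. Formula \eqref{eq:Xi} is the covariance of \cite{DP}, with the free field kernel expanded as
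\begin{equation}\label{eq:kernel}
\log\left|\frac{1-\theta e^{i(\phi+\phi')}}{1-\theta e^{i(\phi-\phi')}}\right|=2\sum_{p\ge1}\frac{\theta^p}{p}\sin (p\phi)\sin (p\phi').
\end{equation}
Thus the $p$-th Fourier mode of the free field becomes the $p$-spin interaction.

For a nonempty family $\mathcal F$ of submatrices, real weights $c_\sigma$ and $\lambda>0$, write
\[
F_\lambda(T)=\frac1\lambda\log\sum_{\sigma\in\mathcal F}e^{\lambda(T_\sigma+c_\sigma)},\qquad F_\infty(T)=\max_{\sigma\in\mathcal F}\,(T_\sigma+c_\sigma).
\]

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{a:4} holds and $f\in C_c^4(\R)$. For every $\gamma\in(0,\infty]$,
\[
\lim_{L\to\infty}\ \sup_{\mathcal F,\,c}\ \frac1{\sqrt L}\,\E\left|F_{\gamma\sqrt L}(X)-\E F_{\gamma\sqrt L}(Y)\right|=0 .
\]
In particular, $\max_{\mathcal F}X_\sigma=\E\max_{\mathcal F}Y_\sigma+o(\sqrt L)$ in probability, for every sequence of families $\mathcal F$.
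\end{theorem}

\begin{remark}
The family is arbitrary: one may select rows, columns or both, under any deterministic constraints. The law of the entries enters only through $\kappa$, and the moment assumption is the weakest one under which \eqref{eq:Xi} makes sense.
\end{remark}

\subsection{Optimal subsets}\label{s:optimal}

Let $x_1,\dots,x_N$ be the columns of $(Z_{ij})_{i\le n,\,j\le N}$, and suppose we may keep $k$ of them, where
\[
n/N\to\mu\in(0,\infty),\qquad k/N\to\alpha\in(0,1).
\]
Put $W_S=N^{-1}\sum_{j\in S}x_jx_j^T$. Define $a_p$ by \eqref{eq:ap} with $\nu=\alpha$, and set
\[
\xi(\theta)=2\sum_{p\ge1}p\,a_p^2\theta^p+\kappa a_1^2\theta,\qquad
\xi_\alpha(u)=\xi\Big(1-\frac{1-u}{4\alpha}\Big)-\xi\Big(1-\frac1{4\alpha}\Big).
\]
For a nondecreasing step function $\zeta:[0,1)\to[0,\infty)$ with finitely many values, let $\Psi_\zeta$ solve the Parisi equation
\[
\partial_u\Psi+\tfrac12\xi_\alpha''(u)\big(\partial_x^2\Psi+\zeta(u)(\partial_x\Psi)^2\big)=0,\qquad \Psi(1,x)=|x|.
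\]
With $g$ standard normal, put
\[
\mathcal P(\zeta,h)=\E\,\Psi_\zeta\Big(0,\,h+\sqrt{\xi_\alpha'(0)}\,g\Big)-\frac12\int_0^1u\,\xi_\alpha''(u)\zeta(u)\,du .
\]

\begin{theorem}\label{thm:parisi}
Suppose Assumption \ref{a:4} holds, $f\in C^4([0,\infty))$ and $\alpha\in[\frac14,1)$. Then, in probability,
\[
\frac1{\sqrt N}\Big(\max_{|S|=k}\tr f(W_S)-\tr f(W_{\{1,\dots,k\}})\Big)\longrightarrow\inf_{\zeta,\ h\in\R}\big\{\mathcal P(\zeta,h)-(2\alpha-1)h\big\}.
\]
\end{theorem}

The left side is the gain of the best subset over a blind choice. For example, $\log\det(I+\rho W_S)$, $\rho>0$, is the objective in Bayesian $D$-optimal design and in antenna selection. For it,
\[
\xi(\theta)=-2\log(1-r^2\theta)+\kappa r^2\theta,\qquad r+\frac1r=\frac{1+\rho(\mu+\alpha)}{\rho\sqrt{\mu\alpha}},\quad 0<r<1,
\]
so interactions of every order are present.

\begin{remark}
The condition $\alpha\ge\frac14$ makes the coefficients of $\xi_\alpha$ nonnegative, so that the Parisi formula for Ising spins can be quoted. For smaller $\alpha$, Theorem \ref{thm:main} still reduces the problem to a Gaussian model with $\{0,1\}$ spins, which we do not solve here.
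\end{remark}

\subsection{The Height Function}

In the same setting, the centered height function of $W_S$ is
\[
H_S(x)=\#\{\text{eigenvalues of }W_S\text{ in }[x,\infty)\}-\E\,\#\{\text{eigenvalues of }W_S\text{ in }[x,\infty)\}.
\]
For the corresponding test function $\xi(1)=\infty$, reflecting the logarithmic singularity of the free field. The same happens for $f=\log$ when $k=n$. The scale of the maximum then changes. Let $B_S$ be the matrix with columns $x_j$, $j\in S$, and put
\[
\mathsf m_N=\sqrt{\log\tbinom Nk\cdot\log N}.
\]

\begin{theorem}\label{thm:rough}
Suppose the $Z_{ij}$ are standard normal, and let $\alpha\in(0,1)$. The following limits hold in probability.
\begin{enumerate}
\item[(a)] If $I$ is a nonempty compact subset of $\big((\sqrt\mu-\sqrt\alpha)^2,(\sqrt\mu+\sqrt\alpha)^2\big)$, then for either sign
\[
\frac1{\mathsf m_N}\max_{|S|=k}\ \sup_{x\in I}\ \pm H_S(x)\longrightarrow\frac1\pi .
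\]
\item[(b)] If $k=n$, then
\[
\frac1{\mathsf m_N}\log\frac{\max_{|S|=n}|\det B_S|}{\sqrt{n!}}\longrightarrow\frac1{\sqrt2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These are the constants of Derrida's random energy model \cite{Derrida}, but with \emph{half} the true variances $\pi^{-2}\log N$ and $\frac12\log N$. Only spectral scales containing more than $\sqrt N$ eigenvalues contribute. For one matrix, this agrees with the tail of the counting function computed in \cite{MNSV}. We prove Theorem \ref{thm:rough} only for Gaussian entries.
\end{remark}

\subsection{Outline of proof}

We write $X$ as a martingale in the columns, as in \cite{BS}, and replace the increments one at a time by Gaussian fields. Lindeberg's method has been applied to spin glasses before \cite{CH}, but its usual Taylor expansion fails here. The increments have size $L^{-1/2}$ and the inverse temperature is $\gamma\sqrt L$, so every step changes the Gibbs measure by an amount of order one. We use instead the fact, familiar from the cavity method \cite[Section 1.3]{PanBook}, that such a step is determined by the joint law of the increment at finitely many replicas. That law is asymptotically Gaussian. The main point is that its conditional covariance is close to a deterministic one for \emph{all} pairs of submatrices simultaneously.

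Section \ref{s:column} studies the effect of one column, and Section \ref{s:cov} the covariance. Section \ref{s:comp} proves Theorems \ref{thm:main} and \ref{thm:parisi}. Section \ref{s:rough} proves Theorem \ref{thm:rough}, by a separate comparison on mesoscopic scales. Throughout, $\|\cdot\|$ is the operator norm, and $c,C$ are positive constants which may change from line to line.

\subsection*{Truncation}

Choose $\eps_L\to0$ so slowly that $\tau=\eps_LL^{1/4}\to\infty$ and $\eps_L^{-4}\E[Z_{11}^4;|Z_{11}|>\tau]\to0$. Call an entry \emph{large} if it exceeds $\tau$ in modulus. Replace each large entry by an independent sample of $Z_{11}$ conditioned not to be large. Write the resulting array as $a+b\hat Z_{ij}$, where $\hat Z_{ij}$ has mean zero and variance one. The $\hat Z_{ij}$ are i.i.d.\ and independent of the positions and values of the large entries. Moreover $|\hat Z_{ij}|\le2\tau$, $\hat\kappa:=\E\hat Z_{11}^4-3\to\kappa$, and
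\begin{equation}\label{eq:trunc}
L\,\Pr(|Z_{11}|>\tau)\to0,\qquad \sqrt L\,\E[Z_{11}^2;|Z_{11}|>\tau]\to0,\qquad a\to0,\qquad b=1+o(L^{-1/2}).
\end{equation}
Let $\hat W_\sigma$ be built from $\hat Z$. The next lemma is proved at the end of Section \ref{s:column}.

\begin{lemma}\label{lem:trunc}
For $f\in C_c^4(\R)$, we have $\E\max_\sigma|\tr f(W_\sigma)-\tr f(\hat W_\sigma)|=o(\sqrt L)$.
\end{lemma}

Since $F_\lambda$ is $1$-Lipschitz for the supremum norm, it suffices to prove Theorem \ref{thm:main} for $\hat Z$.

\section{Adding one column}\label{s:column}

Let $x\in\R^L$ be a column of $\hat Z$. For symmetric matrices $B,B'$, put
\[
Q_B(y)=\frac{y^TBy-\tr B}{\sqrt L},\qquad
\mathcal V(B,B')=\E\,Q_B(x)Q_{B'}(x)=\frac2L\tr BB'+\frac{\hat\kappa}L\sum_iB_{ii}B'_{ii}.
\]

\begin{lemma}\label{lem:quad}
Let $B=B_L$ be real symmetric with $\|B\|\le1$.
\begin{enumerate}
\item[(i)] For every $\lambda\in\R$ and $L\ge L_0(\lambda)$, we have $\E e^{\lambda Q_B(x)}\le e^{C\lambda^2}$.
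\item[(ii)] If $\mathcal V(B,B)\to v$, then $Q_B(x)$ converges in law to $N(0,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Cauchy--Schwarz we may treat the diagonal and off-diagonal parts separately. The diagonal part is a sum of independent centered terms of size $O(\tau^2/\sqrt L)=o(1)$, with bounded total variance. So Bernstein's bound applies.

For the off-diagonal part $B^o$, we decouple, symmetrize, and dominate the random signs by Gaussians (see \cite[Chapter 6]{Ver}). This bounds the exponential moment by $\E e^{g^TMg'}$. Here $g,g'$ are independent standard Gaussian vectors, $x'$ is an independent copy of $x$, and $M_{ij}=C\lambda L^{-1/2}x_iB^o_{ij}x_j'$. We have $\|M\|=o(1)$. Since the rows of $B$ have norm at most $1$,
\[
\E_{g,g'}e^{g^TMg'}=\det(I-M^TM)^{-1/2}\le e^{\|M\|_{\HS}^2}\le\exp\Big(\frac{C\lambda^2}L\sum_i(x_i^4+x_i'^4)\Big).
\]
As $x_i^4/L=o(1)$ and $\E x_i^4\le C$, the last expression has mean at most $e^{C\lambda^2}$.

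(ii) Let $T$ be the strictly lower triangular part of $B$, so that $\|T\|\le C\log L$, and let $u=Tx$. Then $Q_B$ is the sum of the martingale differences $L^{-1/2}(B_{ii}(x_i^2-1)+2x_iu_i)$. Their fourth moments sum to $O(\tau^4/L)=o(1)$. The sum of their conditional variances is a constant plus a bounded combination of $L^{-1}\sum_iB_{ii}u_i$ and $L^{-1}|Tx|^2$. Both have variance $O(L^{-1}\log^4L)$, so the martingale central limit theorem applies.
\end{proof}

Fix $f\in C_c^4(\R)$. The Helffer--Sj\"ostrand formula, with an almost analytic extension of $f'$ of order two, gives
\[
f'(t)=\int\frac{\omega(dz)}{t-z},\qquad |\omega|(dz)\le C\|f\|_{C^4}\,\eta^2\,\mathbf 1_U(z)\,d^2z,\qquad \eta=|\Im z|.
\]
Here $U$ is a bounded set depending only on the support of $f$, and $\omega(d\bar z)=\overline{\omega(dz)}$.

We pad $W_\sigma$ with zeros to size $L\times L$, which changes $\tr f$ by a constant. Let $P$ be a coordinate projection and let $W=PWP\ge0$ be deterministic. Define
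\begin{gather*}
\Gamma(z)=P(W-z)^{-1}P,\qquad s(z)=\frac{\tr\Gamma(z)}L,\qquad
\Delta(y)=\tr f\Big(W+\frac{Pyy^TP}L\Big)-\tr f(W),\\
\Phi=\int\log(1+s(z))\,\omega(dz),\qquad A=\int\frac{\Gamma(z)}{1+s(z)}\,\omega(dz).
\end{gather*}

\begin{lemma}\label{lem:column}
The matrix $A$ is real symmetric with $\|A\|\le C$. For every $y\in\R^L$,
\begin{equation}\label{eq:pointwise}
\sqrt L\,|\Delta(y)-\Phi|\le C\|f\|_{C^4}\int_U|Q_{\eta\Gamma(z)}(y)|\,d^2z .
\end{equation}
Uniformly in $P$ and $W$, for each fixed $\lambda>0$ and large $L$,
\begin{equation}\label{eq:column}
\E e^{\lambda\sqrt L|\Delta(x)-\Phi|}\le C_\lambda,\qquad \E\big|\sqrt L(\Delta(x)-\Phi)-Q_A(x)\big|^2=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $q(z)=y^T\Gamma(z)y/L$. Differentiate along $W+tPyy^TP/L$ and use the rank one resolvent formula. This gives
\[
\Delta(y)=\int\!\!\int_0^1\frac{q}{1+tq}\,dt\,\omega(dz)=\int\log(1+q(z))\,\omega(dz).
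\]
Take $\Im z>0$; the other case is conjugate. Since $W\ge0$, both $1+q$ and $1+s$ lie in the half-plane $\{w:\Im(zw)\ge\Im z\}$. This half-plane avoids the negative axis and is at distance $\eta/|z|$ from $0$. On it, the first two derivatives of $\log$ are therefore bounded by $C/\eta$ and $C/\eta^2$.

Also $\|\eta\Gamma\|\le1$ and $\sqrt L(q-s)=Q_{\eta\Gamma}(y)/\eta$. The bound on $A$ and \eqref{eq:pointwise} follow. The first estimate in \eqref{eq:column} follows from \eqref{eq:pointwise}, Jensen's inequality and Lemma \ref{lem:quad}(i). For the second, Taylor's formula gives
\[
\big|\sqrt L(\Delta-\Phi)-Q_A\big|\le C\int_U\min\Big(|Q_{\eta\Gamma}|,\frac{|Q_{\eta\Gamma}|^2}{\eta^2\sqrt L}\Big)d^2z .
\]
Its $L^2$ norm is at most $C\int_U\min(1,\eta^{-2}L^{-1/2})\,d^2z=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Subtracting $a$ from every entry changes $W_\sigma$ by a matrix of rank at most two, and so changes $\tr f(W_\sigma)$ by $O(1)$. Dividing by $b$ changes it by $O(L|b-1|)=o(\sqrt L)$. We may thus replace $Z$ by $(Z-a)/b$, which equals $\hat Z$ except at the large entries.

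The columns of this array are $y_j=P_jx_j+u_j$. Here $x_j$ is the column of $\hat Z$, $u_j$ is supported on the large entries, and $P_j$ projects onto the other coordinates. Put
\[
J=\{j:u_j\ne0\},\qquad e_j=1+|u_j|^2/\sqrt L,\qquad \mathsf e=\sum_{j\in J}e_j .
\]
By \eqref{eq:trunc}, $\E\mathsf e=o(L)$.

Let $\E'$ denote expectation given the large entries and the columns outside $J$. The corank of $P_j$ is at most $|u_j|^2$. Hence for $\|B\|\le1$,
\[
Q_B(y_j)=Q_{P_jBP_j}(x_j)+2L^{-1/2}u_j^TBP_jx_j+O(e_j).
\]
By Hoeffding's inequality, the middle term is subgaussian with variance proxy $C\tau^2|u_j|^2/L\le Ce_j$. Lemma \ref{lem:quad} and \eqref{eq:pointwise} now give, for all $P$ and $W$,
\[
\E'e^{\lambda\sqrt L|\Delta(y)-\Phi|}\le e^{C_\lambda e_j}\qquad\text{for }y=y_j\text{ and for }y=x_j .
\]

This has two consequences. First, swap the columns in $J$ one at a time. Since $\Phi$ does not depend on the column being swapped, the $\E'$-means of $\tr f(W_\sigma)$ and $\tr f(\hat W_\sigma)$ differ by at most $C\mathsf e/\sqrt L$.

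Second, reveal the columns in $J$ one at a time. Each martingale increment is a difference of two conditional expectations of $\Delta-\Phi$. By Jensen's inequality, for either array,
\[
\E'\exp\big(\pm\lambda\sqrt L\,(\tr f-\E'\tr f)\big)\le e^{C_\lambda\mathsf e}.
\]
Summing over the at most $4^L$ submatrices, we obtain
\[
\E'\max_\sigma|\tr f(W_\sigma)-\tr f(\hat W_\sigma)|\le\frac{CL+C_\lambda\mathsf e}{\lambda\sqrt L}+\frac{C\mathsf e}{\sqrt L}.
\]
Take expectations, let $L\to\infty$, and then let $\lambda\to\infty$.
\end{proof}

\section{Covariance Calculation}\label{s:cov}

From here to the end of the proof of Theorem \ref{thm:main}, the array is $\hat Z$, and we drop the hat from $W_\sigma$. Let $\E_j$ denote expectation given $x_1,\dots,x_j$, and write
\[
X_\sigma=\sum_{j=1}^LD_{j,\sigma},\qquad D_{j,\sigma}=(\E_j-\E_{j-1})\tr f(W_\sigma).
\]
If $j\notin S$, then $D_{j,\sigma}=0$, and we put $A_{j,\sigma}=0$. If $j\in S$, apply Section \ref{s:column} to the matrix $W$ obtained from $W_\sigma$ by deleting column $j$, with $P$ the projection onto $R$, and put $A_{j,\sigma}=\E_{j-1}A$. Then $D_{j,\sigma}=(\E_j-\E_{j-1})(\Delta(x_j)-\Phi)$.

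By Lemma \ref{lem:column}, uniformly in $j$, $\sigma$ and the values of the earlier columns,
\begin{equation}\label{eq:D}
\E_{j-1}e^{\lambda\sqrt L|D_{j,\sigma}|}\le C_\lambda,\qquad \E_{j-1}\big|\sqrt LD_{j,\sigma}-Q_{A_{j,\sigma}}(x_j)\big|^2=o(1).
\end{equation}
Also, \eqref{eq:pointwise} gives
\begin{equation}\label{eq:var}
\Var X_\sigma\le C\|f\|_{C^4}^2,
\end{equation}
for all $f$ supported in a fixed interval. Define $V_j(\sigma,\sigma')=\mathcal V(A_{j,\sigma},A_{j,\sigma'})$. It is bounded, and depends only on $x_1,\dots,x_{j-1}$.

\begin{proposition}\label{prop:uniform}
We have $\max_{j,\sigma,\sigma'}|V_j(\sigma,\sigma')-\E V_j(\sigma,\sigma')|\to0$ in probability.
\end{proposition}

\begin{proof}
Call a function $\varphi$ of at most $2L$ independent columns \emph{steady} if $|\varphi|\le C$ and, for each column $x$, there is a function $\varphi^x$ of the other columns such that
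\[
|\varphi-\varphi^x|\le C/L,\qquad \E_x|\varphi-\varphi^x|=o(1/L),
\]
uniformly in the values of the other columns. Steadiness is preserved by sums, by products, by reciprocals of functions bounded away from zero, and by averaging over a parameter or over some of the columns.

If $\varphi$ is real and steady, the martingale increments $d$ of $L\varphi$ are bounded and satisfy $\E[|d|\mid\text{past}]=o(1)$. So $\E[e^{\lambda d}\mid\text{past}]=1+o(1)$ for every fixed $\lambda$. Taking $\lambda$ large, we find for every $\delta>0$ and large $L$ that
\[
\Pr(|\varphi-\E\varphi|>\delta)\le e^{-3L}.
\]
This beats the number $L\,16^L$ of triples $(j,\sigma,\sigma')$. It is therefore enough to approximate $V_j$ uniformly by steady functions.

For $j\in S\cap S'$ we have
\[
V_j(\sigma,\sigma')=\E_{j-1}\iint\frac{\mathcal V(\Gamma(z),\Gamma'(z'))}{(1+s(z))(1+s'(z'))}\,\omega(dz)\,\omega(dz').
\]
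Here $\Gamma,s$ are formed from $\sigma$ without column $j$. The primed quantities are formed from $\sigma'$ without column $j$, with the later columns replaced by independent copies. The region where $|\Im z|$ or $|\Im z'|$ is below $\eta_0$ contributes $O(\eta_0)$ deterministically. It remains to show that $s$, $s'$ and $\mathcal V(\Gamma,\Gamma')$ are steady outside this region.

Fix a column $x$, and let $\Gamma_0,\Gamma_0'$ be the matrices with $x$ deleted. If $x$ occurs in $\Gamma$, then
\[
\Gamma=\Gamma_0-\frac{uu^T}{1+q},\qquad u=\frac{\Gamma_0x}{\sqrt L},\qquad q=\frac{x^T\Gamma_0x}L,\qquad \frac{|u|^2}{|1+q|}\le\frac1{\eta_0},
\]
and likewise for $\Gamma'$. The rank one terms have bounded trace norm. Hence $\tr(\Gamma-\Gamma_0)$ and $L(\mathcal V(\Gamma,\Gamma')-\mathcal V(\Gamma_0,\Gamma_0'))$ are bounded.

Each of these is a polynomial in the following quantities: $(1+q)^{-1}$ and $(1+q')^{-1}$; finitely many forms $x^TMx/L$, with $M$ bounded and independent of $x$; and $\sum_iu_i^2u_i'^2$. The forms, including $q$ and $q'$, have variance $O(1/L)$. The last sum is $O(1/L)$ in $L^1$. The denominators are bounded below. So each of the two expressions is within $o(1)$ in probability, and hence in $L^1$, of a bounded function of the other columns. This proves steadiness.
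\end{proof}

\begin{lemma}\label{lem:cov}
We have $\max_{\sigma,\sigma'}\big|L^{-1}\sum_j\E V_j(\sigma,\sigma')-\Xi(\sigma,\sigma')\big|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $L^{-1}\sum_j\E V_j=\Cov(X_\sigma,X_{\sigma'})+o(1)$ uniformly. It suffices to consider sequences along which the sizes of $R,S,R',S',R\cap R',S\cap S'$, divided by $L$, converge. We have
\[
V_j(\sigma,\sigma)\le C\,\mathbf 1_{j\in S}\frac{|R|}L,\qquad \sum_pp\,a_p(\sigma)^2\le C\|f'\|_\infty^2\frac{|R||S|}{L^2}.
\]
So both terms tend to zero if one of $R,S,R',S'$ has size $o(L)$.

Otherwise we use the covariance calculation of \cite[Section 2, Lemma 2.2]{DP}. It is carried out there for $L$-dependent standardized entries bounded by $L^{1/2-\delta}$, with a general fourth moment. By \eqref{eq:kernel}, it says that $\Cov(X_\sigma,X_{\sigma'})-\Xi(\sigma,\sigma')\to0$ when $f$ is a polynomial.

Next, $\E\|\hat Z\|\le C\sqrt L$ by \cite{Latala}. Talagrand's convex concentration inequality then gives $\|\hat Z\|^2\le ML$, for a constant $M\ge4$, outside an event of probability $Ce^{-c\sqrt L}$. On that event we still have $\|\hat Z\|\le2\tau L$. Thus the result also holds for $p\chi$, where $p$ is a polynomial and $\chi$ is a fixed smooth cutoff equal to $1$ on $[-M,M]$ and on the support of $f$. Such functions approximate $f$ in $C^4$. We conclude by \eqref{eq:var} and the bound on $\sum p\,a_p^2$ above.
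\end{proof}

\section{Comparison argument}\label{s:comp}

We need two general lemmas. The first is the cavity principle mentioned in the outline.

\begin{lemma}\label{lem:cavity}
For each $L$, let $\langle\cdot\rangle$ be an average over a finite set, and let $T,T'$ be random functions on that set with $\E e^{4|T_\sigma|}+\E e^{4|T'_\sigma|}\le C$. Suppose that for every $r$ and every bounded continuous $h$,
\[
\max_{\sigma_1,\dots,\sigma_r}\big|\E h(T_{\sigma_1},\dots,T_{\sigma_r})-\E h(T'_{\sigma_1},\dots,T'_{\sigma_r})\big|\to0 .
\]
Then $\E\log\langle e^T\rangle-\E\log\langle e^{T'}\rangle\to0$.
\end{lemma}

\begin{proof}
Let $O=\langle e^T\rangle$, and define $O_M$ in the same way with $T$ clipped to $[-M,M]$. By Jensen's inequality,
\[
\E|\log O-\log O_M|\le\|O-O_M\|_2\big(\|O^{-1}\|_2+\|O_M^{-1}\|_2\big)\le Ce^{-M}.
\]
The same holds for $T'$. By hypothesis, the moments of $O_M$ and $O_M'$ differ by $o(1)$. Now approximate $\log$ by polynomials on $[e^{-M},e^M]$.
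\end{proof}

The second is Slepian's interpolation with a Stein kernel, as in \cite{NPV}.

\begin{lemma}\label{lem:slepian}
Let $T$ be a square integrable random vector. Suppose that for some integrable random matrix $\mathcal K$,
\[
\E[T_\sigma\psi(T)]=\sum_{\sigma'}\E[\mathcal K_{\sigma\sigma'}\partial_{\sigma'}\psi(T)]
\]
for all smooth bounded $\psi$ with bounded gradient. If $T'$ is centered Gaussian with covariance $\mathcal K'$, then
\[
|\E F_\lambda(T)-\E F_\lambda(T')|\le\lambda\,\E\max_{\sigma,\sigma'}|\mathcal K_{\sigma\sigma'}-\mathcal K'_{\sigma\sigma'}| .
\]
\end{lemma}

\begin{proof}
Take $T'$ independent of $(T,\mathcal K)$. The derivative of $\E F_\lambda(\sqrt t\,T+\sqrt{1-t}\,T')$ in $t$ equals $\frac12\E\sum(\mathcal K-\mathcal K')_{\sigma\sigma'}\partial_\sigma\partial_{\sigma'}F_\lambda$, and $\sum|\partial_\sigma\partial_{\sigma'}F_\lambda|\le2\lambda$.
\end{proof}

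\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\le F_{\gamma\sqrt L}-F_\infty\le\gamma^{-1}\sqrt L\log4$, we may assume $\gamma<\infty$. Write $F=F_{\gamma\sqrt L}$. All estimates below are uniform in $\mathcal F$ and $c$.

\emph{Concentration.} Define $F^{(j)}$ by replacing $\Delta(x_j)$ with $\Phi$ in every $X_\sigma$ with $j\in S$. Then $F^{(j)}$ does not depend on $x_j$, and
\[
\gamma\sqrt L\,(F(X)-F^{(j)})=\log\big\langle e^{\gamma\sqrt L\,\mathbf 1_{j\in S}(\Delta(x_j)-\Phi)}\big\rangle
\]
for a Gibbs average independent of $x_j$. Using $\log^2t\le t+t^{-1}$, Jensen's inequality and \eqref{eq:column}, we get $\E(F(X)-F^{(j)})^2\le C_\gamma/L$. By the Efron--Stein inequality, $\Var F(X)\le C_\gamma$.

\emph{The mean.} Let $g_1,\dots,g_L$ be independent centered Gaussian fields, independent of the array, where $g_j$ has covariance $\E V_j$. Put
\[
T^j=\sum_{i\le j}D_i+L^{-1/2}\sum_{i>j}g_i,
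\]
so that $T^L=X$. Then
\begin{equation}\label{eq:step}
\gamma\sqrt L\,\big(\E F(T^j)-\E F(T^{j-1})\big)=\E\Big[\log\langle e^{\gamma\sqrt LD_j}\rangle-\log\langle e^{\gamma g_j}\rangle\Big],
\end{equation}
where the average $\langle\cdot\rangle$ depends only on $x_1,\dots,x_{j-1}$ and $g_{j+1},\dots,g_L$. Condition on these variables. By \eqref{eq:D}, the conditional expectation of the bracket is bounded.

By Proposition \ref{prop:uniform}, there is $\delta_L\to0$ such that the events
\[
\Omega_j=\Big\{\max_{\sigma,\sigma'}|V_j-\E V_j|\le\delta_L\Big\}
\]
have probability $1-o(1)$, uniformly in $j$. Take any sequence of indices $j$, of values of $x_1,\dots,x_{j-1}$ in $\Omega_j$, and of tuples $\sigma_1,\dots,\sigma_r$. Pass to a subsequence along which the matrix $(\E V_j(\sigma_a,\sigma_b))_{a,b}$ converges. Apply \eqref{eq:D}, and Lemma \ref{lem:quad}(ii) to linear combinations of the $A_{j,\sigma_a}$. We see that the conditional law of $(\sqrt LD_{j,\sigma_a})_a$ has the same Gaussian limit as $(g_{j,\sigma_a})_a$.

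So Lemma \ref{lem:cavity} applies, and \eqref{eq:step} is $o(1)$ uniformly in $j$. Summing over $j$ gives $\E F(X)=\E F(T^0)+o(\sqrt L)$. Finally, $T^0$ is Gaussian, and Lemmas \ref{lem:cov} and \ref{lem:slepian} give $\E F(T^0)=\E F(Y)+o(\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parisi}]
With probability tending to one, all the $W_S$ have norm at most a constant, by \cite{YBK}. We may therefore assume $f\in C_c^4(\R)$. Apply Theorem \ref{thm:main} with $L=MN$ for a fixed integer $M>\mu$, and with test function $f(M\,\cdot)$. All $k$-subsets have the same mean, and a single $X_\sigma$ is $o(\sqrt N)$. It remains to find the limit of $N^{-1/2}\E\max_SY_S$, where $Y$ has covariance $\xi(|S\cap S'|/k)+o(1)$.

Encode $S$ by $\varsigma\in\{\pm1\}^N$, and put $\bar\varsigma=N^{-1}\sum_j\varsigma_j$ and $m=2\alpha-1$. On the slice $|S|=k$ we have
\[
\frac{|S\cap S'|}k=1-\frac{1-u}{4\alpha}+o(1),\qquad u=\frac{\varsigma\cdot\varsigma'}N .
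\]
As $\alpha\ge\frac14$, the power series $\xi_\alpha$ has nonnegative coefficients. So there is a centered Gaussian field $\mathcal H$ on the whole cube with covariance $N\xi_\alpha(u)$. Adding one common centered Gaussian variable does not change an expected maximum. Thus by Lemma \ref{lem:slepian},
\[
N^{-1/2}\E\max_SY_S=N^{-1}\E\max_{\rm slice}\mathcal H+o(1).
\]

The Parisi formula (\cite{Guerra}, \cite{Talagrand}; \cite{Panchenko} for general mixtures) states that for $\gamma>0$ and $h\in\R$,
\begin{equation}\label{eq:parisi}
\lim_{N\to\infty}\frac1{\gamma N}\E\log\sum_\varsigma e^{\gamma(\mathcal H(\varsigma)+hN\bar\varsigma)}=p_\gamma(h):=\inf_{\zeta\le\gamma}\mathcal P_\gamma(\zeta,h).
\end{equation}
Here $\mathcal P_\gamma$ is defined like $\mathcal P$, but with terminal condition $\gamma^{-1}\log(2\cosh\gamma x)$. The corresponding solution satisfies $|\partial_x\Psi|\le1$ and $0\le\partial_x^2\Psi\le\gamma$. In particular both sides of \eqref{eq:parisi} are continuous in $\xi_\alpha$ for the $C^2$ norm. So the formula passes from finite mixtures to ours, for which $\xi_\alpha''(1)<\infty$.

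Let $p(h)=\inf_\zeta\mathcal P(\zeta,h)$. Since $0\le\mathcal P_\gamma-\mathcal P\le\gamma^{-1}\log2$, we have $p_\gamma\ge p$ and $p_\gamma\to p$ as $\gamma\to\infty$; compare \cite{AC}. Restricting the sum in \eqref{eq:parisi} to the slice gives
\[
\limsup N^{-1}\E\max_{\rm slice}\mathcal H\le p_*:=\inf_h\,(p(h)-mh).
\]

For the lower bound, note that $p_\gamma$ is convex and is an infimum of functions with second derivative at most $\gamma$. Hence it is differentiable. Since $p_\gamma(h)-|h|$ is bounded, there is $h$ with $p_\gamma'(h)=m$. Fix $\eps>0$. For small $t>0$, the free energy restricted to $\{\pm(\bar\varsigma-m)>\eps\}$ is asymptotically at most
\[
p_\gamma(h\pm t)\mp tm-t\eps<p_\gamma(h).
\]
By Gaussian concentration, the set $\{|\bar\varsigma-m|\le\eps\}$ carries the full free energy. Therefore
\[
\liminf N^{-1}\E\max_{|\bar\varsigma-m|\le\eps}\mathcal H\ge p_\gamma(h)-mh-|h|\eps-\gamma^{-1}\log2\ge p_*-|h|\eps-\gamma^{-1}\log2 .
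\]
Map each such $\varsigma$ to a point of the slice by flipping at most $\eps N$ spins. The change in $\mathcal H$ has variance at most $C\eps N$, so its expected maximum is at most $C\sqrt\eps N$. Let $\eps\to0$, and then $\gamma\to\infty$.
\end{proof}

\section{The height function and the determinant}\label{s:rough}

We now take Gaussian entries, with the notation of Section \ref{s:optimal}. Put
\[
K_0=\lceil\sqrt N\log N\rceil,\qquad \ell=\lfloor N/\log N\rfloor .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $N^Ce^{-2N}$ for large $N$. This allows a union bound over all pairs of subsets of $[N]$.

For a standard Gaussian vector $x$ and a real symmetric $A$, we use the standard bounds
\begin{gather}
\E e^{\lambda(x^TAx-\tr A)}\le\exp\frac{\lambda^2\|A\|_{\HS}^2}{1-2|\lambda|\|A\|}\qquad\text{if }2|\lambda|\|A\|<1,\label{eq:mgf}\\
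\Pr(|x^TAx-\tr A|>t)\le2\exp\big(-c\min(t^2/\|A\|_{\HS}^2,\ t/\|A\|)\big).\label{eq:HW}
\end{gather}
We also use the following fact. Suppose $\rho_r\ge0$, $r\le N$, are adapted and satisfy $\E[e^{c(K_0+r)\rho_r}\mid\text{past}]\le C$. By Jensen's inequality, $\E[e^{cK_0\rho_r}\mid\text{past}]\le C^{K_0/(K_0+r)}$. Hence w.o.p.
\begin{equation}\label{eq:rho}
\sum_r\rho_r\le C(\log N+N/K_0)=o(\sqrt N).
\end{equation}

\subsection{A random energy principle}

Let $S$ range over the $k_1$-subsets of $[N_1]$, where $k_1=k-o(N)$ and $N_1=N-o(N)$. Write $x_{S,r}$ for the column with the $r$-th largest index in $S$. For $1\le r\le\ell$, let $A_{S,r}$ be a real symmetric matrix which depends only on the columns $x_{S,r'}$ with $r'>r$. Define the martingale sum
\[
M_S=\sum_{r=1}^\ell\big(x_{S,r}^TA_{S,r}x_{S,r}-\tr A_{S,r}\big).
\]
Let $K_r=K_0+\vartheta r$, where $\vartheta=\vartheta_N$ lies between two positive constants.

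\begin{proposition}\label{prop:rem}
Let $c_*>0$. Suppose that the following hold w.o.p., uniformly in $S,S',r,r'$.
\begin{enumerate}
\item[(A1)] $\|A_{S,r}\|\le C/K_r$ and $2\|A_{S,r}\|_{\HS}^2=(c_*^2+o(1))\vartheta/K_r$.
\item[(A2)] $\|A_{S,r}-A_{S,r'}\|_{\HS}^2\le C|r-r'|/K_r^2$ when $|r-r'|\le\sqrt N$.
\item[(A3)] For fixed $\delta,\eps>0$, we have $|\tr A_{S,r}A_{S',r}|\le\eps/K_r$ whenever $S$ and $S'$ have the same $\ell$ largest elements and $|S\setminus S'|\ge\delta N$.
\end{enumerate}
Then $\max_SM_S/\mathsf m_N\to c_*$ in probability. Moreover $\Pr(\max_SM_S>(c_*+\eps)\mathsf m_N)\le e^{-c_\eps N}$ for every $\eps>0$ and large $N$.
\end{proposition}

\begin{proof}
Replace $A_{S,r}$ by zero whenever it violates (A1). This preserves adaptedness, and w.o.p.\ changes nothing. Put $V=\frac12c_*^2\log N$, and note that $\sum_rc_*^2\vartheta/K_r=(1+o(1))V$. By \eqref{eq:mgf},
\begin{equation}\label{eq:upper}
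\E e^{\lambda M_S}\le e^{(1+o(1))\lambda^2V/2}\qquad\text{for }\lambda=O(\sqrt N).
\end{equation}
A union bound, with $\lambda=(2\log\binom Nk/V)^{1/2}$, gives the upper estimate.

For the lower bound, fix $\delta>0$. Choose greedily a family $\mathcal S$ of sets which contain the $\ell$ largest elements of $[N_1]$ and satisfy $|S\setminus S'|\ge\delta N$ pairwise. Each choice excludes at most $(\sum_{i\le\delta N}\binom Ni)^2$ sets. So $\log|\mathcal S|\ge(1-\eps(\delta))\log\binom Nk$ for large $N$, where $\eps(\delta)\to0$ as $\delta\to0$.

Split the $\ell$ common columns into consecutive blocks, with lengths $b\in[\sqrt N/2,\sqrt N]$. Define $M'_S$ like $M_S$, but using throughout each block the matrix $A_S$ attached to its earliest column. The difference $M_S-M'_S$ is again a martingale sum. We stop it if (A2) fails. Its matrices then have norms $O(1/K_0)$, and their squared Hilbert--Schmidt norms add up to $O(\sqrt N/K_0)$. By \eqref{eq:mgf} with $\lambda=\sqrt N$, w.o.p.\ $|M_S-M'_S|\le C\sqrt N$.

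Consider one block. Let $B$ be the matrix of its $b$ columns, let $K$ be its initial value of $K_r$, and condition on all earlier columns. The block contributes $T_S=\tr B^TA_SB-b\tr A_S$. By Gaussian integration by parts, $T$ has the Stein kernel
\[
\mathcal K_{SS'}=2\tr B^TA_SA_{S'}B .
\]
Its conditional mean is $2b\tr A_SA_{S'}$. By \eqref{eq:HW} and a union bound, its largest deviation from this mean has expectation at most
\[
C\big(\sqrt{Nb}\,K^{-3/2}+NK^{-2}\big)=o(b/K),
\]
since $bK\ge\frac12N\log N$. The conditional mean is always $O(b/K)$. So (A1) and (A3) give
\[
\E\max_{S,S'\in\mathcal S}\big|\mathcal K_{SS'}-\mathbf 1_{S=S'}\,c_*^2\vartheta b/K\big|=o(b/K).
\]

Using Lemma \ref{lem:slepian}, replace the blocks by vectors of independent Gaussians, starting from the last block. At each step the other terms are absorbed in the weights $c_S$. The total cost in $\E F_\lambda$ is $o(\lambda V)$. We arrive at i.i.d.\ normal variables of variance $(1+o(1))V$. Hence
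\[
\E\max_{\mathcal S}M'_S\ge(1-o(1))\sqrt{2V\log|\mathcal S|}-\frac N\lambda-o(\lambda V).
\]
Take $\lambda$ to be a large multiple of $\sqrt{N/\log N}$. This shows that
\[
\liminf\E\max_{\mathcal S}M'_S/\mathsf m_N\ge c_*(1-\eps(\delta)).
\]
The bound \eqref{eq:upper} also holds for $M'$, and gives $\E(\max_{\mathcal S}M'_S/\mathsf m_N-c_*)_+\to0$. Therefore
\[
\limsup\E\big(c_*-\max_{\mathcal S}M'_S/\mathsf m_N\big)_+\le c_*\eps(\delta).
\]
Apply Markov's inequality and let $\delta\to0$.
\end{proof}

\subsection{The determinant}

\begin{proof}[Proof of Theorem \ref{thm:rough}(b)]
Let $P_{S,d}$ project onto the orthogonal complement of the first $n-d$ columns of $S$. Let $x$ be the next column, and put $t_d=x^TP_{S,d}x/d$. The $t_d$ are independent, $d\,t_d$ is $\chi^2_d$, and
\[
\log\frac{|\det B_S|}{\sqrt{n!}}=\frac12\sum_{d=1}^n\log t_d .
\]

For $d>K_0$, write $\log t_d=(t_d-1)-\rho_d$ with $\rho_d\ge0$. The density of $t_d$ is at most $C\sqrt d\,t^{-1}e^{-d(t-1-\log t)/2}$, so $\E e^{d\rho_d/4}\le C$. By \eqref{eq:rho}, the $\rho_d$ are negligible. By \eqref{eq:mgf} with $\lambda=\sqrt N$, the terms $t_d-1$ with $d>K_0+\ell$ add up to $O(\sqrt N\log\log N)$ w.o.p.

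The terms with $K_0<d\le K_0+\ell$ form a sum $M$ as in Proposition \ref{prop:rem}. It is indexed by the first $n-K_0$ elements of $S$, and has $\vartheta=1$ and matrices $P_{S,d}/(2d)$, where $d=K_r$. Condition (A1) holds with $c_*^2=\frac12$. Condition (A2) holds because the projections are nested.

For (A3), condition on all columns except those in $S'\setminus S$. This determines $P_{S,d}$. The range of $P_{S',d}$ is then uniformly distributed in a fixed space of dimension at least $\delta N$. The quantity $\|P_{S,d}P_{S',d}\|_{\HS}$ is a $1$-Lipschitz function of a Haar orthogonal matrix on that space, with mean square at most $d^2/(\delta N)=o(d)$. By concentration of measure, its square exceeds $\eps d$ with probability at most $e^{-c\eps\delta Nd}$. This proves (A3).

It remains to treat $d\le K_0$. For the integer $\lambda=\lceil\sqrt N\rceil$ we have $\E t_d^\lambda\le(1+2\lambda/d)^\lambda$, and so
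\[
\log\E\prod_{d\le K_0}t_d^\lambda\le CN\log\log N .
\]
Thus w.o.p.\ $\sum_{d\le K_0}\log t_d\le C\sqrt N\log\log N$. With Proposition \ref{prop:rem}, this gives the upper bound.

For the lower bound, let $S'$ maximize $M$ among the $(n-K_0)$-subsets of $[N-K_0]$, and add to it the last $K_0$ columns. These columns are independent of $S'$. So $\sum_{d\le K_0}\log t_d$ has mean and variance $O(\log N)$, and Proposition \ref{prop:rem} completes the proof.
\end{proof}

\subsection{The height function}

Fix $E\in I$; all constants are uniform in $E$. Let $B$ consist of $j$ of the columns, and put
\[
\Sigma=BB^T,\qquad G(w)=(\Sigma-w)^{-1},\qquad s(w)=\tr G(w).
\]
Consider the quadratic
\[
\Pi(m)=N^{-1}\big(wm^2+(w+n-j)m+n\big).
\]
There is $c_0>0$ such that, for $|w-NE|+|j-k|\le c_0N$, one root $m_j(w)$ has imaginary part at least $c$, and the other has imaginary part at most $-c$. The root $m=m_j(w)$ satisfies
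\begin{equation}\label{eq:char}
w=-\frac nm+\frac j{1+m}.
\end{equation}
We need a local law that holds with exponentially high probability. The proof follows the loop equation argument of \cite{BMP}.

\begin{lemma}\label{lem:local}
W.o.p., $|s(w)-m_j(w)|\le C\sqrt N/\Im w$ for all $w$ in this region with $\Im w\ge\sqrt N$.
\end{lemma}

\begin{proof}
Write $K=\Im w$ and $\Pi=\Pi(s(w))$. Gaussian integration by parts in $\tr B^TGB=n+ws$ gives, for smooth $\varphi(B)$,
\[
\E[\Pi\,\varphi]=-N^{-1}\E[\tr(\Sigma G^2)\,\varphi]+N^{-1}\E\tr\big((GB)^T\nabla\varphi\big).
\]
Take $\varphi=\Pi^{N-1}\bar\Pi^N$. We have $\nabla s=-2G^2B$ and $\tr|G|^2=\Im s/K$. Also
\[
N^{-1}|\tr\Sigma G^2|\le C|s|/K,\qquad N^{-1}\tr\Sigma|G|^3\le C|s|/K^2,\qquad (1+|s|)^2\le C(1+|\Pi|).
\]
By H\"older's inequality, $\varpi=\|\Pi\|_{L^{2N}}$ satisfies
\[
\varpi^2\le CK^{-1}(1+\varpi)^{1/2}\varpi+CNK^{-2}(1+\varpi).
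\]
For $K\ge\sqrt N$ this gives first $\varpi\le C$, and then $\varpi\le C\sqrt N/K$. By Markov's inequality, $|\Pi|\le e\varpi$ w.o.p. Since $\Im s>0$, we have $|s-m_j(w)|\le C|\Pi|$. A grid of polynomial size makes the estimate uniform in $w$.
\end{proof}

Below, martingale estimates are applied after stopping at the first failure of Lemma \ref{lem:local}. We follow the lines in \eqref{eq:char} along which $m$ is constant. This is a discrete form of the method of characteristics used in \cite{HL}.

\begin{proof}[Proof of Theorem \ref{thm:rough}(a)]
Let $\Sigma_r$ be formed from $S$ with its last $r$ columns deleted. Write $G_r$ for its resolvent and $\Theta_r(w)=\Im\tr\log(\Sigma_r-w)$. We write $\approx$ for equality, w.o.p., up to a deterministic constant independent of $S$ and an error $O(\sqrt N\log\log N)$.

\emph{Step 1: smoothing.} Almost surely, $\pi H_S(E)$ equals $\Theta_0(NE+i0)$ plus a constant. Moreover $\partial_y\Theta_0(NE+iy)=-\Re s(NE+iy)$. For real $u\neq0$ and $K>0$,
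\[
\Big|\arctan\frac Ku-\frac{Ku}{u^2+K^2}\Big|\le\frac{CK^2}{u^2+K^2}.
\]
Summing over eigenvalues gives $|\Theta_0(NE+i0)-\Theta_0(NE+iK)|\le CK|s(NE+iK)|$. Use this with $K=\sqrt N$, and integrate Lemma \ref{lem:local} from height $\sqrt N$ to $K_0$. We obtain
\[
\pi H_S(E)\approx\Theta_0(w_0),\qquad w_0=NE+iK_0 .
\]

\emph{Step 2: linearization.} Put
\[
m=m_k(w_0),\qquad v=\frac1{1+m},\qquad \vartheta=-\Im v=|v|^2\Im m,\qquad w_r=w_0-rv .
\]
Then $\Im w_r=K_r$, and $m_{k-r}(w_r)=m$ by \eqref{eq:char}.

Integrating Lemma \ref{lem:local} from $w_\ell$ up to height $c_0N/2$ costs $O(\sqrt N\log\log N)$. At that height, $\Theta_\ell$ is a $C$-Lipschitz function of the entries. So by Gaussian concentration, $\Theta_\ell(w_\ell)\approx0$.

Let $\mathsf R_r=G_r(w_{r-1})$, $s_r=\tr\mathsf R_r$ and $q_r=x_{S,r}^T\mathsf R_rx_{S,r}$. Then
\begin{align*}
\Theta_{r-1}(w_{r-1})-\Theta_r(w_r)&=\arg(1+q_r)-\Im\tr\log(I+v\mathsf R_r)\\
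&=\text{const}+\Im\big(v(q_r-s_r)\big)+O\big(\rho_r+|s_r-m|^2+K_r^{-1}\big),
\end{align*}
where $\rho_r=\min(|q_r-s_r|^2,|q_r-s_r|)$. Here we expanded $\arg(1+q)$ around $m$, and used that it is bounded.

By Lemma \ref{lem:local}, $\sum_r|s_r-m|^2\le CN/K_0$. Also $\|\mathsf R_r\|$ and $\|\mathsf R_r\|_{\HS}^2$ are $O(1/K_r)$, so \eqref{eq:HW} shows that \eqref{eq:rho} applies. Hence
\[
\pi H_S(E)\approx M_S,\qquad A_{S,r}=\Im(v\mathsf R_r).
\]
Both sides have mean zero and polynomially bounded second moments. So the deterministic constant in this relation is itself $O(\sqrt N\log\log N)$.

\emph{Step 3: conditions (A1) and (A2).} We have
\[
2\|A_{S,r}\|_{\HS}^2=|v|^2\frac{\Im s_r}{K_{r-1}}-\Re\big(v^2\tr\mathsf R_r^2\big).
\]
By Lemma \ref{lem:local} and Cauchy's estimate, $\tr\mathsf R_r^2=O(N^{-1}+\sqrt NK_r^{-2})=o(1/K_r)$. So (A1) holds with $c_*=1$.

Changing $r$ by $t\le\sqrt N$ has two effects on $\mathsf R_r$. The change of columns adds a matrix of rank at most $t$ and norm $O(1/K_r)$. The change of spectral parameter adds a matrix of Hilbert--Schmidt norm $O(tK_r^{-3/2})$. This gives (A2).

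\emph{Step 4: condition (A3).} We may assume that $\delta$ is small. Fix $r$ and a large constant $\Lambda$, and put $K=\Lambda K_r$ and $w=NE+iK$. Let $P,P'$ be the spectral projections onto $[NE-K,NE+K]$ of the matrices $\Sigma_r$ belonging to $S$ and $S'$. By Lemma \ref{lem:local}, they have rank $O(K)$, and $\|A_{S,r}(I-P)\|_{\HS}^2\le C/K$, and likewise for $S'$. Consequently
\[
|\tr A_{S,r}A_{S',r}|\le\frac C{\sqrt\Lambda\,K_r}+\frac C{K_r^2}\tr PP',\qquad \tr PP'\le2K\,\Im\tr PG'(w),
\]
where $G'$ is the resolvent belonging to $S'$. It suffices to show that $|\tr PG'(w)|\le C\eps$ w.o.p., for each fixed $\Lambda$ and each small $\eps>0$.

Select $p=\lfloor\delta N\rfloor$ columns in $S'\setminus S$, and condition on all other columns. This fixes $P$. Put $\tilde v=1/(1+m_{k-r}(w))$ and $\tilde w_t=w-t\tilde v$, so that $y_t:=\Im\tilde w_t$ is of order $K+t$. Let $G'_t$ be the resolvent with the last $t$ selected columns deleted, and put $u_t=\tr PG_t'(\tilde w_t)$. Then $u_0=\tr PG'(w)$, and $|u_p|\le CK/y_p=o(1)$.

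Write $\mathsf R=G'_t(\tilde w_{t-1})$, and let $x$ be the column added at step $t$. Then
\[
u_{t-1}-u_t=-\frac{x^T\mathsf RP\mathsf Rx}{1+x^T\mathsf Rx}+\tilde v\tr\mathsf RP\mathsf R+O(K/y_t^3).
\]
The first term is the trace of $P$ against a rank one difference of resolvents. So this increment is always $O(1/K)$. Call the step \emph{good} if
\[
|x^T\mathsf Rx-\tr\mathsf R|\le\eps\qquad\text{and}\qquad|x^T\mathsf RP\mathsf Rx-\tr\mathsf RP\mathsf R|\le\eps K/y_t^2 .
\]
By Lemma \ref{lem:local}, $(1+\tr\mathsf R)^{-1}=\tilde v+o(1)$. Also $|\tr\mathsf RP\mathsf R|\le CK/y_t^2$. So a good step contributes $O(\eps K/y_t^2)$, and all good steps together contribute $O(\eps)$.

By \eqref{eq:HW}, a step is bad with conditional probability at most $Ce^{-c\eps^2K}$. The probability of at least $\eps K$ bad steps is therefore at most $(CNe^{-c\eps^2K})^{\eps K}$. This is below $e^{-2N}$, because $K^2\ge N\log^2N$. Fewer than $\eps K$ bad steps contribute $O(\eps)$. This proves (A3).

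\emph{Step 5: conclusion.} Proposition \ref{prop:rem}, applied to $\pm A_{S,r}$, proves the theorem at each fixed $E$. Its upper bound fails with exponentially small probability, so it holds simultaneously on an $N^{-1/2}$-net of $I$. By Lemma \ref{lem:local}, an interval of length $N^{-1/2}$ near $I$ contains $O(\sqrt N)$ eigenvalues of $W_S$, both w.o.p.\ and in mean. The upper bound therefore extends to all of $I$.
\end{proof}

\begin{thebibliography}{MNSV09}

\bibitem[AC17]{AC} A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. \emph{Ann. Probab.} 45, 2017.

\bibitem[BS04]{BS} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 2004.

\bibitem[BDN17]{BDN} S. Bhamidi, P. S. Dey and A. B. Nobel. Energy landscape for large average submatrix detection problems in Gaussian random matrices. \emph{Probab. Theory Related Fields} 168, 2017.

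\bibitem[Bor14]{Borodin} A. Borodin. CLT for spectra of submatrices of Wigner random matrices. \emph{Mosc. Math. J.} 14, 2014.

\bibitem[BG15]{BG} A. Borodin and V. Gorin. General $\beta$-Jacobi corners process and the Gaussian free field. \emph{Comm. Pure Appl. Math.} 68, 2015.

\bibitem[BLZ23]{BLZ} P. Bourgade, P. Lopatto and O. Zeitouni. Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices. arXiv:2312.13335.

\bibitem[BMP22]{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.

\bibitem[CJL21]{CJL} T. T. Cai, T. Jiang and X. Li. Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. \emph{Ann. Appl. Probab.} 31, 2021.

\bibitem[CH06]{CH} P. Carmona and Y. Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.

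\bibitem[CL09]{CL} S. Chatterjee and M. Ledoux. An observation about submatrices. \emph{Electron. Commun. Probab.} 14, 2009.

\bibitem[CFLW21]{CFLW} T. Claeys, B. Fahs, G. Lambert and C. Webb. How much can the eigenvalues of a random Hermitian matrix fluctuate? \emph{Duke Math. J.} 170, 2021.

\bibitem[Der81]{Derrida} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24, 1981.

\bibitem[DP18]{DP} I. Dumitriu and E. Paquette. Spectra of overlapping Wishart matrices and the Gaussian free field. \emph{Random Matrices Theory Appl.} 7, 2018.

\bibitem[GJS21]{GJS} D. Gamarnik, A. Jagannath and S. Sen. The overlap gap property in principal submatrix recovery. \emph{Probab. Theory Related Fields} 181, 2021.

\bibitem[Gue03]{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233, 2003.

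\bibitem[GZ00]{GZ} A. Guionnet and O. Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5, 2000.

\bibitem[HL19]{HL} J. Huang and B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175, 2019.

\bibitem[JP14]{JP} T. Johnson and S. Pal. Cycles and eigenvalues of sequentially growing random regular graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem[Lat05]{Latala} R. Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133, 2005.

\bibitem[LRS20]{LRS} L. Li, M. Reed and A. Soshnikov. Central limit theorem for linear eigenvalue statistics for submatrices of Wigner random matrices. \emph{Front. Appl. Math. Stat.} 6, 2020.

\bibitem[MNSV09]{MNSV} S. N. Majumdar, C. Nadal, A. Scardicchio and P. Vivo. Index distribution of Gaussian random matrices. \emph{Phys. Rev. Lett.} 103, 2009.

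\bibitem[MW04]{MW} A. F. Molisch and M. Z. Win. MIMO systems with antenna selection. \emph{IEEE Microwave Magazine} 5, 2004.

\bibitem[Nik15]{Nikolov} A. Nikolov. Randomized rounding for the largest simplex problem. \emph{Proc. 47th ACM STOC}, 2015.

\bibitem[NPV14]{NPV} I. Nourdin, G. Peccati and F. Viens. Comparison inequalities on Wiener space. \emph{Stochastic Process. Appl.} 124, 2014.

\bibitem[Pan13]{PanBook} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

\bibitem[Pan14]{Panchenko} D. Panchenko. The Parisi formula for mixed $p$-spin models. \emph{Ann. Probab.} 42, 2014.

\bibitem[Shc11]{Shcherbina} M. Shcherbina. Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. \emph{J. Math. Phys. Anal. Geom.} 7, 2011.

\bibitem[Tal06]{Talagrand} M. Talagrand. The Parisi formula. \emph{Ann. of Math.} 163, 2006.

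\bibitem[Ver18]{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wis28]{Wishart} J. Wishart. The generalised product moment distribution in samples from a normal multivariate population. \emph{Biometrika} 20A, 1928.

\bibitem[YBK88]{YBK} Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78, 1988.

\end{thebibliography}

\end{document}
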